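\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Block-transposed Wishart matrices]{A short proof of the limit theorem\\for block-transposed Wishart matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Banica and Nechita showed that if $W$ is a Wishart matrix of parameters $(dn,dm)$, then the law of the rescaled partial transpose $mW^\Gamma$ tends, as $d\to\infty$, to a free difference of free Poisson laws. We prove this by a short induction on the order of the moment, which uses no Wick formula, permutations, noncrossing partitions or asymptotic freeness. We also write down the two terms of the free difference as matrices, and we reduce the positivity criterion for the limit law to a quadratic equation.
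\end{abstract}

\maketitle

\section*{Introduction}

The partial transposition is the linear map on $M_d(\mathbb C)\otimes M_n(\mathbb C)$ determined by $(A\otimes B)^\Gamma=A\otimes B^t$. We apply it to a complex Wishart matrix of parameters $(dn,dm)$, that is, to $W=(dm)^{-1}GG^*$, where the $dn\times dm$ matrix $G$ has independent standard complex Gaussian entries. Up to normalization $W$ is a random bipartite quantum state, and a negative eigenvalue of $W^\Gamma$ certifies that this state is entangled.

Aubrun \cite{aub} found that the spectrum of $W^\Gamma$ is asymptotically a shifted semicircle when both tensor factors grow. Banica and Nechita \cite{bn1} found the limit when $m,n$ stay fixed. Let $\mu_{m,n}$ be the law of $a-b$, where $a,b$ are free and have free Poisson laws of parameters $m(n+1)/2$ and $m(n-1)/2$, and let $\tr$ be the normalized trace. The purpose of this note is to give a simple proof of their theorem.

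\medskip

\noindent {\bf Theorem A.} {\em As $d\to\infty$, the eigenvalue distribution of $mW^\Gamma$ tends to $\mu_{m,n}$ in moments. More precisely, for every $p\geq1$ we have
$$\tr\big((mW^\Gamma)^p\big)\longrightarrow\int x^p\,d\mu_{m,n}(x)$$
in $L^1$, and hence both in expectation and in probability.}

\medskip

Convergence in expectation is the statement of \cite{bn1}. The proof there has four steps. The Wick formula turns the $p$-th moment into a sum over $S_p$. Biane's theorem \cite{bia} identifies the leading terms with noncrossing partitions $\pi$. A combinatorial lemma counts the cycles of $\pi\gamma$, where $\gamma$ is the full cycle, in terms of the even blocks of $\pi$. Finally, the sum over partitions is converted into an $R$-transform. The last two steps are shortened in \cite{bn2}, and the route through the symmetric group is also taken by Fukuda and \'Sniady \cite{fsn} and by Mingo and Popa \cite{mpo}. A second group of proofs, which covers all unitarily invariant matrices, starts from Voiculescu's asymptotic freeness theorem. It continues with operator-valued free probability \cite{anv}, or with the free cumulants of the blocks \cite{ami}, \cite{aza}.

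The proof below uses none of these tools. We write $mW^\Gamma$ as a sum of independent terms $V_k\Sigma V_k^*$, one for each column of $G$, where $\Sigma$ is the flip of $\mathbb C^n\otimes\mathbb C^n$. Singling out one term expresses the $p$-th moment through the lower ones, and this recurrence is the equation that defines the $R$-transform. The distinction between even and odd blocks in \cite{bn1} is replaced by the identity $\Sigma^2=1$. The probabilistic input consists of one variance computation and one crude norm bound, both proved here. Not even the Marchenko-Pastur theorem, which is the case $n=1$, is assumed.

The ingredients are not new. The flip is the Choi matrix of the transposition, and its spectrum was related to the parameters $m(n\pm1)/2$ in \cite{bn2}. The property of $\Sigma$ that we use, namely that its powers have scalar partial traces, is the unitarity condition of Arizmendi, Nechita and Vargas \cite{anv}. Removing one column is a classical device for resolvents of sample covariance matrices, see \cite{mpa}, \cite{yas}. Our contribution is to apply it to the partial traces of the powers of $W^\Gamma$. In this form concentration is carried along by the induction, and no fixed point equation has to be analyzed.

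The second result of \cite{bn1} which has a long proof is the positivity criterion. We give a short argument for it as well.

\medskip

\noindent {\bf Theorem B.} {\em For $n>1$, the support of $\mu_{m,n}$ lies in $[0,\infty)$ exactly when $m\geq2$ and $n\leq m/4+1/m$.}

\medskip

Sections \ref{sec:formula}--\ref{sec:main} contain the whole proof of Theorem A: the algebra is in \ref{sec:formula}, the induction in \ref{sec:moments}, and the identification of the limit in \ref{sec:main}. The other sections are complements. In \ref{sec:difference} we exhibit the two terms of the free difference, in \ref{sec:support} we prove Theorem B, and in \ref{sec:final} we comment on the scope of the method.

\section{Formula for the partial transpose}\label{sec:formula}

Fix an integer $n\geq1$ and a real number $m>0$. Since a column is going to be removed, we allow $G$ to have any number $N=N(d)$ of columns such that $N/d\to m$, and we set
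$$H=d^{-1}(GG^*)^\Gamma.$$
For $N=dm$ this is $mW^\Gamma$.

Fold the $k$-th column of $d^{-1/2}G$ into a $d\times n$ matrix $X_k$, and define
$$(X_k)_{ia}=d^{-1/2}G_{ia,k},\qquad V_k=X_k\otimes1_n,\qquad\Sigma=\sum_{a,b=1}^ne_{ab}\otimes e_{ba},$$
where $e_{ab}$ are the matrix units of $M_n(\mathbb C)$. Thus $V_k$ has size $dn\times n^2$, and $\Sigma$ is the flip $u\otimes v\mapsto v\otimes u$. For every $l$ we denote by $T=\Tr\otimes\,\mathrm{id}$ the unnormalized partial trace from $M_l(\mathbb C)\otimes M_n(\mathbb C)$ to $M_n(\mathbb C)$.

\begin{lemma}\label{lem:algebra}
The following identities hold:
\begin{enumerate}
\item $H=\sum_{k=1}^NV_k\Sigma V_k^*$.

\item $T(V_kB)=T(BV_k)$ for every $n^2\times dn$ matrix $B$.

\item $mT(\Sigma^r)=\kappa_r1_n$, where $\kappa_r=m$ for $r$ odd and $\kappa_r=mn$ for $r$ even.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $k$-th column contributes $\sum_{a,b}X_ke_{ab}X_k^*\otimes e_{ab}$ to $d^{-1}GG^*$. The partial transpose of this matrix is $\sum_{a,b}X_ke_{ab}X_k^*\otimes e_{ba}=V_k\Sigma V_k^*$.

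(2) By linearity we may take $B=C\otimes D$, and then both sides equal $\Tr(X_kC)D$.

(3) We have $\Sigma^2=1$, $T(\Sigma)=1_n$ and $T(1)=n1_n$.
\end{proof}

In terms of the $d\times Nn$ matrix $X=(X_1\ \cdots\ X_N)$, the first identity reads
\begin{equation}\label{eq:factor}
H=(X\otimes1_n)(1_N\otimes\Sigma)(X\otimes1_n)^*.
\end{equation}
In particular the operator norms satisfy $\|H\|\leq\|X\|^2$. Note also that $\|V_k\|\leq\|X\|$.

\section{Recurrence for moments}\label{sec:moments}

We begin with two standard estimates. For the first one, compare \cite[Section 4.4]{ver}.

\begin{lemma}\label{lem:estimates}
The matrices $X$ and $V_1$ have the following properties:
\begin{enumerate}
\item $\sup_d\mathbb E\|X\|^q<\infty$ for every $q\geq0$.

\item For deterministic $A\in M_d(\mathbb C)\otimes M_n(\mathbb C)$, each entry of $V_1^*AV_1-1_n\otimes d^{-1}T(A)$ has second absolute moment at most $\|A\|^2/d$.
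\end{enumerate}
\end{lemma}

\begin{proof}
(1) By comparison of volumes, the unit sphere of $\mathbb C^l$ has a $1/4$-net with at most $81^l$ points. With $u,v$ ranging over such nets in $\mathbb C^d$ and $\mathbb C^{Nn}$, we have $\|X\|\leq2\max|u^*Xv|$. Each $u^*Xv$ is a complex Gaussian of variance $1/d$. Hence, if $C$ is a constant such that $81^{d+Nn}\leq e^{Cd}$ for all $d$, then $\mathbb P(\|X\|>2t)\leq e^{d(C-t^2)}\leq e^{C-t^2}$ for $t\geq\sqrt C$.

(2) Each entry has the form
$$d^{-1}\sum_{i,j=1}^dB_{ij}\big(\bar G_{ia,1}G_{jb,1}-\delta_{ab}\delta_{ij}\big),$$
where $B$ is a $d\times d$ submatrix of $A$. For fixed $a,b$ the $d^2$ variables in parentheses are orthonormal in $L^2$, so the second moment is $d^{-2}\sum_{i,j}|B_{ij}|^2\leq\|A\|^2/d$.
\end{proof}

\begin{theorem}\label{thm:recurrence}
For every $p\geq0$ we have $d^{-1}T(H^p)\to M_p1_n$ in $L^1$, where $M_0=1$ and
\begin{equation}\label{eq:recurrence}
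M_p=\sum_{r=1}^p\kappa_r\sum_{\substack{j_1,\ldots,j_r\geq0\\j_1+\cdots+j_r=p-r}}M_{j_1}\cdots M_{j_r}\qquad(p\geq1).
\end{equation}
\end{theorem}

\begin{proof}
We use induction on $p$, for all sequences $N$ with $N/d\to m$ at once. The case $p=0$ is trivial, so let $p\geq1$. Writing $H^p=H\cdot H^{p-1}$ and using Lemma \ref{lem:algebra} (1), (2), we get
$$d^{-1}T(H^p)=\frac Nd\cdot\frac1N\sum_{k=1}^NS_k,\qquad S_k=T(\Sigma V_k^*H^{p-1}V_k).$$
The matrices $S_k$ all have the same law, so by the triangle inequality it is enough to prove that $mS_1\to M_p1_n$ in $L^1$. Moreover $\|S_1\|\leq n\|X\|^{2p}$ is bounded in $L^2$ by Lemma \ref{lem:estimates} (1), so convergence in probability will do.

Put $V=V_1$ and $K=H-V\Sigma V^*$. Expanding $H^{p-1}=(K+V\Sigma V^*)^{p-1}$, and grouping the terms which have $r-1$ factors $V\Sigma V^*$, we obtain
\begin{equation}\label{eq:expand}
\Sigma V^*H^{p-1}V=\sum_{r=1}^p\ \sum_{j_1+\cdots+j_r=p-r}\Sigma(V^*K^{j_1}V)\,\Sigma(V^*K^{j_2}V)\cdots\Sigma(V^*K^{j_r}V).
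\end{equation}

The matrix $K$ is built like $H$, from the other $N-1$ columns. Thus it is independent of $V$, and $\|K\|\leq\|X\|^2$. By Lemma \ref{lem:estimates}, whose second part we apply conditionally on $K$, the entries of $V^*K^jV-1_n\otimes d^{-1}T(K^j)$ have second moments at most $\mathbb E\|X\|^{4j}/d\to0$. Since $(N-1)/d\to m$, the induction hypothesis applies to $K$, and therefore
$$V^*K^jV\to M_j\,(1_n\otimes1_n)\quad\text{in probability, for }0\leq j<p.$$

The right side of \eqref{eq:expand} is a fixed polynomial in $\Sigma$ and in these $n^2\times n^2$ matrices. Hence
$$mS_1\to\sum_{r=1}^pmT(\Sigma^r)\sum_{j_1+\cdots+j_r=p-r}M_{j_1}\cdots M_{j_r}$$
in probability, and by Lemma \ref{lem:algebra} (3) this limit is $M_p1_n$.
\end{proof}

\section{Identification of the limiting distribution}\label{sec:main}

Free probability enters only in the description of $\mu_{m,n}$, for which we refer to \cite{nsp}. The $R$-transform of a compactly supported probability measure $\mu$ on $\mathbb R$ is defined by
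\begin{equation}\label{eq:R}
R(g(\xi))+\frac1{g(\xi)}=\xi\quad\text{for $|\xi|$ large},\qquad g(\xi)=\int\frac{d\mu(x)}{\xi-x}.
\end{equation}
It is additive on free variables, and $R_{-b}(z)=-R_b(-z)$. The free Poisson law $\pi_t$ of parameter $t$ is the law with $R$-transform $t/(1-z)$. So the $R$-transform of $\mu_{m,n}$ is
\begin{equation}\label{eq:Rmn}
R(z)=\frac{m(n+1)}{2(1-z)}-\frac{m(n-1)}{2(1+z)}=\frac{m+mnz}{1-z^2}=\sum_{r\geq1}\kappa_rz^{r-1}.
\end{equation}

Theorem A is the case $N=dm$ of the following statement.

\begin{theorem}\label{thm:main}
If $N/d\to m$, then $\tr(H^p)\to\int x^p\,d\mu_{m,n}(x)$ in $L^1$, for every $p\geq1$.
\end{theorem}

\begin{proof}
Taking the normalized trace in Theorem \ref{thm:recurrence} gives $\tr(H^p)\to M_p$ in $L^1$. Let $F(z)=z^{-1}g(z^{-1})$ be the generating series of the moments of $\mu_{m,n}$. Multiplying \eqref{eq:R} by $g(\xi)$ and putting $\xi=z^{-1}$, we get
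$$F(z)=1+\sum_{r\geq1}\kappa_rz^rF(z)^r.$$
Comparing the coefficients of $z^p$ shows that these moments satisfy \eqref{eq:recurrence}. So they are the numbers $M_p$.
\end{proof}

\section{The two terms of the free difference}\label{sec:difference}

In this section we take $N=dm$. With $Y=X\otimes1_n$ and $P_\pm=1_N\otimes(1\pm\Sigma)/2$, formula \eqref{eq:factor} displays the partial transpose as a difference of positive matrices:
$$mW^\Gamma=H_+-H_-,\qquad H_\pm=YP_\pm Y^*.$$
We show that these are the two free Poisson variables. For a reader who grants the usual asymptotic theory of Wishart matrices, this gives a second proof of the theorem of \cite{bn1}, in which no moment is computed.

The result that we quote is the following, see \cite{mpa}, \cite{voi}, \cite[Chapter 4]{hpe}. All distributions are taken with respect to $\mathbb E\circ\tr$.

\begin{itemize}
\item[(V)] Let $Z_1,Z_2$ be independent matrices of sizes $L\times t_1L$ and $L\times t_2L$, with independent centered complex Gaussian entries of variance $1/L$. As $L\to\infty$, $Z_iZ_i^*$ converges in moments to $\pi_{t_i}$. Moreover $Z_1Z_1^*$, $Z_2Z_2^*$ and any finite family of uniformly bounded deterministic matrices with a limiting $*$-distribution are asymptotically free.
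\end{itemize}

The use of (V) for this problem is suggested in \cite{bn2}, where the idea is credited to a referee. The first step below is an elementary case of the freeness argument in \cite{anv}.

\begin{proposition}
The matrices $H_+,H_-$ are asymptotically free, with limit laws $\pi_{m(n\pm1)/2}$.
\end{proposition}

\begin{proof}
We claim that $Y^*Y=X^*X\otimes1_n$ is asymptotically free from $1_N\otimes\Sigma$. As $\Sigma^2=1$, every centered polynomial in $\Sigma$ is a multiple of
$$\Sigma-\frac1n=\sum_{a,b}f_{ab}\otimes e_{ba},\qquad f_{ab}=e_{ab}-\frac{\delta_{ab}}n1_n,$$
and every $f_{ab}$ has trace zero. Consider an alternating product of copies of $1_N\otimes(\Sigma-1/n)$ and of asymptotically centered polynomials in $Y^*Y$. By the above formula, its normalized trace is a fixed linear combination of normalized traces of alternating products of the matrices $1_N\otimes f_{ab}$ and of the same polynomials in $X^*X$. Their expectations tend to $0$ by (V), applied to $Z_1=(mn)^{-1/2}X^*$. This proves the claim.

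Now let $Z$ have the same size as $Y$, namely $dn\times Nn^2$, and independent centered complex Gaussian entries of variance $1/(dn)$. This is the matrix $X$ with $dn$ in place of $d$, so $Z^*Z$ and $Y^*Y$ have the same limit law. By (V), $Z^*Z$ too is asymptotically free from $1_N\otimes\Sigma$. Freeness determines mixed moments, so the limit of
$$\mathbb E\tr(YP_{\varepsilon_1}Y^*\cdots YP_{\varepsilon_p}Y^*)=mn\,\mathbb E\tr(Y^*YP_{\varepsilon_1}\cdots Y^*YP_{\varepsilon_p})$$
does not change when $Y$ is replaced by $Z$, for any signs $\varepsilon_1,\ldots,\varepsilon_p$. But $P_+,P_-$ are complementary orthogonal projections, of ranks $dn\cdot m(n\pm1)/2$. Since the law of $Z$ is unitarily invariant, $ZP_+Z^*$ and $ZP_-Z^*$ are independent Wishart matrices as in (V), with $L=dn$ and parameters $m(n\pm1)/2$. The result follows.
\end{proof}

\section{Positivity of the limiting measure}\label{sec:support}

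Here $m>0$ and $n>1$ may be real numbers. The case $n=1$ has to be excluded, since $\mu_{m,1}=\pi_m$ lives on $[0,\infty)$ for every $m$. By \eqref{eq:R}, \eqref{eq:Rmn} and analytic continuation, the Cauchy transform $g=g(\xi)$ of $\mu_{m,n}$ satisfies, everywhere off the support,
\begin{equation}\label{eq:cubic}
\xi g(1-g^2)=Q(g),\qquad Q(z)=1+mz+(mn-1)z^2.
\end{equation}
Both $Q(0)=1$ and $Q(-1)=m(n-1)$ are positive.

\begin{theorem}
The following are equivalent:
\begin{enumerate}
\item The support of $\mu_{m,n}$ lies in $[0,\infty)$.

\item $Q$ has a root in $(-1,0)$.

\item $m\geq2$ and $n\leq m/4+1/m$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. On $(-\infty,0)$ the function $g$ is continuous, negative and decreasing, and it vanishes at $-\infty$. By \eqref{eq:cubic} it never equals $-1$. So it has a limit $c\in[-1,0)$ as $\xi\uparrow0$. Then \eqref{eq:cubic} gives $Q(c)=0$, and in particular $c\neq-1$.

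$(2)\Rightarrow(1)$. Let $c$ be such a root, and let $x<0$. The real cubic $Q(z)-xz(1-z^2)$ is positive at $-1$, negative at $c$ and positive at $0$. It therefore has two real roots, and hence three. By \eqref{eq:cubic} and the continuity of roots, $\operatorname{Im}g(x+i\varepsilon)\to0$ as $\varepsilon\downarrow0$, locally uniformly in $x<0$. By Stieltjes inversion, $(-\infty,0)$ carries no mass.

$(2)\Leftrightarrow(3)$. With $z=-1/u$, condition (2) says that $u^2-mu+mn-1$ has a root $u>1$. This polynomial is positive at $u=1$. So it has such a root exactly when $m/2>1$ and $m^2\geq4(mn-1)$. The last inequality is $n\leq m/4+1/m$, and it rules out $m=2$ because $n>1$.
\end{proof}

\section{Concluding remarks}\label{sec:final}

The induction in section \ref{sec:moments} uses very little about the transposition. Let $\varphi$ be a linear map on $M_n(\mathbb C)$ whose Choi matrix $\Lambda=\sum e_{ab}\otimes\varphi(e_{ab})$ is self-adjoint and satisfies $T(\Lambda^r)=c_r1_n$ for all $r\geq1$. With $\Lambda$ in place of $\Sigma$, the same proof shows that $m(\mathrm{id}\otimes\varphi)W$ has limiting $R$-transform $m\sum_rc_rz^{r-1}$. This is the Wishart case of the formula obtained in \cite{anv} under the unitarity condition.

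It also uses little about the Gaussian law, which enters only through Lemma \ref{lem:estimates}. Theorem \ref{thm:main} thus holds for any i.i.d.\ entries for which the two estimates of that lemma are valid up to constants.

On the other hand, the method gives no control of the smallest eigenvalue. Its convergence to the edge of the support was conjectured in \cite{bn1}, and for this question we refer to the strong convergence theorem of Nechita \cite{nec}.

\begin{thebibliography}{99}

\bibitem{ami}O. Arizmendi and J.A. Mingo, The cyclic group and the transpose of an R-cyclic matrix, {\em J. Operator Theory} {\bf 85} (2021), 135--151.

\bibitem{anv}O. Arizmendi, I. Nechita and C. Vargas, On the asymptotic distribution of block-modified random matrices, {\em J. Math. Phys.} {\bf 57} (2016), 015216.

\bibitem{aza}O. Arizmendi and J. Zazueta-Obeso, Freeness for the $G$-circulant decomposition of the partial transpose of random matrices, arXiv:2609.09648.

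\bibitem{aub}G. Aubrun, Partial transposition of random states and non-centered semicircular distributions, {\em Random Matrices Theory Appl.} {\bf 1} (2012), 1250001.

\bibitem{bn1}T. Banica and I. Nechita, Asymptotic eigenvalue distributions of block-transposed Wishart matrices, {\em J. Theoret. Probab.} {\bf 26} (2013), 855--869; arXiv:1105.2556.

\bibitem{bn2}T. Banica and I. Nechita, Block-modified Wishart matrices and free Poisson laws, {\em Houston J. Math.} {\bf 41} (2015), 113--134.

\bibitem{bia}P. Biane, Some properties of crossings and partitions, {\em Discrete Math.} {\bf 175} (1997), 41--53.

\bibitem{fsn}M. Fukuda and P. \'Sniady, Partial transpose of random quantum states: exact formulas and meanders, {\em J. Math. Phys.} {\bf 54} (2013), 042202.

\bibitem{hpe}F. Hiai and D. Petz, {\em The semicircle law, free random variables and entropy}, AMS (2000).

\bibitem{mpa}V.A. Marchenko and L.A. Pastur, Distribution of eigenvalues for some sets of random matrices, {\em Mat. Sb.} {\bf 72} (1967), 507--536.

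\bibitem{mpo}J.A. Mingo and M. Popa, Freeness and the partial transposes of Wishart random matrices, {\em Canad. J. Math.} {\bf 71} (2019), 659--681.

\bibitem{nec}I. Nechita, On the separability of unitarily invariant random quantum states -- the unbalanced regime, arXiv:1802.00067.

\bibitem{nsp}A. Nica and R. Speicher, {\em Lectures on the combinatorics of free probability}, Cambridge Univ. Press (2006).

\bibitem{ver}R. Vershynin, {\em High-dimensional probability}, Cambridge Univ. Press (2018).

\bibitem{voi}D. Voiculescu, Limit laws for random matrices and free products, {\em Invent. Math.} {\bf 104} (1991), 201--220.

\bibitem{yas}P. Yaskov, A short proof of the Marchenko-Pastur theorem, arXiv:1506.04922.

\end{thebibliography}

\end{document}
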